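\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\gH{\mathfrak H}
\newcommand\gN{\mathfrak N}
\newcommand\gt{\mathfrak t}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cG{\mathcal G}
\newcommand\ff{\varphi}
\newcommand\tA{\widetilde A}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\Ext{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sectorial extensions of dual pairs]
{Sectorial extensions of arbitrary dual pairs and operator holes with unequal radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

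\keywords{Dual pair, $m$-sectorial extension, operator ball, operator hole, Schur class}
\subjclass{47A20, 47A57, 47B44}

\begin{abstract}
The extension problem for a dual pair $\{A_1,A_2\}$ of sectorial operators, posed by Malamud and solved by him for a class of nonnegative pairs, is solved in general. The least half-angle of an $m$-sectorial operator $\tA$ with $A_1\subset\tA\subset A_2^*$ is computed. For each admissible positive half-angle we construct a distinguished extension, give a uniqueness criterion, and describe all extensions by means of a free Schur class parameter. These results rest on a description of the intersection of two operator balls with arbitrary radii.
\end{abstract}

\maketitle

\section{Introduction}

Closed densely defined operators $A_1,A_2$ in a Hilbert space $\gH$ form a dual pair if $A_1\subset A_2^*$. When both are accretive, there is always an $m$-accretive operator between $A_1$ and $A_2^*$. When both are sectorial, each has an $m$-sectorial extension, but there may be no $m$-sectorial operator between $A_1$ and $A_2^*$.

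Put $\Sigma_\ff=\{re^{i\psi}:r\ge0,\ |\psi|\le\ff\}$. An operator $\tA$ belongs to $S_\gH(\ff)$ if its numerical range lies in $\Sigma_\ff$ and $-1\in\rho(\tA)$. Krein's transformation $\tA\mapsto(I-\tA)(I+\tA)^{-1}$ maps $S_\gH(\ff)$ into the class
\[
C_\gH(\ff)=\{T\in[\gH]:\ \|T\sin\ff\pm i\cos\ff\cdot I\|\le1\},\qquad 0<\ff\le\pi/2 .
\]
The class $C_\gH(0)$ consists of the selfadjoint contractions. We consider three problems from Malamud's paper \cite{M} and keep his labels.

\smallskip
{\bf Problem 4S.} For which $\ff$ does a dual pair of sectorial operators admit $\tA\in S_\gH(\ff)$ with $A_1\subset\tA\subset A_2^*$, and what are all such $\tA$?

{\bf Problem 4C.} Answer the same questions for $C_\gH(\ff)$-extensions of a dual pair $\{T_1,T_2\}$ of nondensely defined contractions.

{\bf Problem 5.} Decide whether the intersection (``hole'') of two operator balls is nonempty, and parametrize it.
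\smallskip

Theorem 3.4 of \cite{M} solves Problem 4C for \emph{symmetric} contractions with a \emph{common domain}. The least angle is then $\arccos\|Q_0\|^{-1}$ for a certain operator $Q_0$, and the extensions are indexed by the points of a normalized hole. Both assumptions are used to make the radii of the two balls equal. The general case is left open in \cite{M}, including the question of solvability.

Much more is known for a single operator: all its $m$-sectorial extensions were described by Arlinski\u{\i} and Popov \cite{AP}. Sectorial dual pairs of the special form $\pm iS+V$ were studied by Fischbacher \cite{F}. We know of no earlier solvability criterion for general pairs.

Here both assumptions are removed. Let $\ff_0$ be the least angle such that $\Sigma_{\ff_0}$ contains the numerical ranges of $A_1$ and $A_2$. For $|\psi|<\pi/2-\ff_0$ let $q(\psi)\in[0,\infty]$ be the best constant in
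\begin{equation}\label{qA}
|(A_1f,g)|^2\le q(\psi)^2\,\re\bigl(e^{i\psi}(A_1f,f)\bigr)\,\re\bigl(e^{i\psi}(A_2g,g)\bigr),
\end{equation}
where $f\in\dom A_1$, $g\in\dom A_2$. We prove that Problem 4S is solvable if and only if $\ff\ge\ff_1$, where
\begin{equation}\label{angle}
\cos^2\ff_1=\min\Bigl\{\cos^2\ff_0,\ \inf_{|\psi|<\pi/2-\ff_0}\bigl(\sin^2\psi+q(\psi)^{-2}\bigr)\Bigr\}.
\end{equation}
Here $0^{-2}=\inf\emptyset=\infty$ and $\infty^{-2}=0$. For nonnegative pairs only $q(0)$ matters. In general $\ff_0$ and $q(0)$ do not determine $\ff_1$ (Example \ref{ex}).

We also construct a distinguished extension, decide when it is the only one, and obtain all extensions from a parameter that runs through the whole Schur class. Different parameters may give the same extension.

Several ingredients are borrowed.
\begin{itemize}
\item The nonemptiness criterion in Problem 5, Theorem \ref{hole}(i) below, is not new. It restates a theorem of Xu \cite{X} on splitting bilinear forms, which builds on an argument of Pisier and Shlyakhtenko \cite{PS}. Elmursi \cite{E} gives a full proof and shows that the analogue for three terms is false. That proof uses the Hahn--Banach theorem. We give a constructive one, which yields the other parts of Theorem \ref{hole}.
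\item The constructive proof adapts Willems' method of storage functions \cite{W}. It is close to the Schur complement proof of the operator Fej\'er--Riesz theorem in \cite{DW}.
\item To pass from a possibly nonclosable form to an operator we use the construction of Arendt and ter Elst \cite{AE}.
\end{itemize}

Section 2 collects the known facts that we need. Section 3 treats Problem 5. Section 4 contains the main result, Theorem \ref{main}, which solves Problem 4C. It is followed by the solution of Problem 4S and a description of the extreme points of the set of extensions.

{\bf Notations.} Hilbert spaces are complex and separable, and inner products are linear in the first argument. The bounded operators from $\cH_1$ to $\cH_2$ form the space $[\cH_1,\cH_2]$, and $[\cH]=[\cH,\cH]$. We write $P_\gN$ for the orthogonal projection onto $\gN$, $D_K=(I-K^*K)^{1/2}$ for a contraction $K$, and $\gt[x]=\gt(x,x)$ for a sesquilinear form $\gt$. Whenever an angle $\ff$ is fixed,
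\[
s=\sin\ff,\qquad c=\cos\ff,\qquad \omega_\pm=s\mp ic .
\]

\section{Preliminaries}

{\bf 2.1. Operator balls and dual pairs of contractions.}
Let $C\in[\cH_1,\cH_2]$, and let $R_r\in[\cH_1]$, $R_l\in[\cH_2]$ be nonnegative. The operator ball with centre $C$ and radii $R_l,R_r$ is
\[
B(C;R_l,R_r)=\{C+R_lKR_r:\ \|K\|\le1\}.
\]
By the Riesz theorem and homogeneity (see \cite[Lemma 3.1]{M}), each of the following conditions is equivalent to $Z\in B(C;R_l,R_r)$:
\begin{align}
|((Z-C)f,g)|&\le\|R_rf\|\,\|R_lg\| &&\text{for all }f,g;\label{ball1}\\
2\re((Z-C)f,g)&\le\|R_rf\|^2+\|R_lg\|^2 &&\text{for all }f,g.\label{ball2}
\end{align}

Let $\gH=\gH_1\oplus\gN_1=\gH_2\oplus\gN_2$. Contractions $T_j\in[\gH_j,\gH]$ form a dual pair if $(T_1h,k)=(h,T_2k)$ for $h\in\gH_1$, $k\in\gH_2$. An extension of the pair is an operator $T\in[\gH]$ with $T\supset T_1$ and $T^*\supset T_2$. It is determined by its free block
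\[
T_{22}=P_{\gN_2}T|_{\gN_1},
\]
which may be any element of $[\gN_1,\gN_2]$. We denote by $\Ext(\ff)$ the set of extensions lying in $C_\gH(\ff)$.

\begin{theorem}[\cite{AG,DKW}; see {\cite[Theorem 2.4]{M}}]\label{parrott}
Let $\{T_1,T_2\}$ be a dual pair of contractions and $T_{11}=P_{\gH_2}T_1\in[\gH_1,\gH_2]$. Write
\[
P_{\gN_2}T_1=VD_{T_{11}},\qquad P_{\gN_1}T_2=U^*D_{T_{11}^*},
\]
where the contractions $V$ and $U^*$ vanish on $\ker D_{T_{11}}$ and $\ker D_{T_{11}^*}$, respectively. An extension $T$ is a contraction if and only if
\[
T_{22}\in B(-VT_{11}^*U;D_{V^*},D_U).
\]
\end{theorem}

{\bf 2.2. The classes $C_\gH(\ff)$ and $S_\gH(\ff)$.}
For $\ff\in(0,\pi/2]$ a number $z$ lies in $\Sigma_\ff$ if and only if $\re(\omega_\pm z)\ge0$ for both signs. For any vectors $h,h'$,
\begin{equation}\label{defect}
\|h\|^2-\|sh'\pm ich\|^2=s\re\bigl(\omega_\pm(h-h',h+h')\bigr).
\end{equation}
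Therefore
\begin{equation}\label{Cphi}
T\in C_\gH(\ff)\iff\bigl((I-T)h,(I+T)h\bigr)\in\Sigma_\ff\quad\text{for all }h\in\gH,
\end{equation}
and this is clearly true for $\ff=0$ too. The classes $C_\gH(\ff)$ are convex, contain $0$, are invariant under taking adjoints, and increase with $\ff$. They are compact in the weak operator topology, and $C_\gH(0)=\bigcap_{\ff>0}C_\gH(\ff)$. By \eqref{Cphi}, Krein's transformation maps $S_\gH(\ff)$ bijectively onto $\{T\in C_\gH(\ff):\ker(I+T)=\{0\}\}$. It commutes with taking adjoints.

Let $\{A_1,A_2\}$ be a dual pair of closed densely defined accretive operators. Then the operators
\begin{equation}\label{cayley}
T_j=(I-A_j)(I+A_j)^{-1},\qquad \gH_j=\ran(I+A_j),
\end{equation}
form a dual pair of contractions. If $T$ is a contractive extension of this pair, then $\ker(I+T)=\ker(I+T^*)$ is orthogonal to $\ran(I+T)\supset\dom A_1$, so it is trivial. Hence
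\begin{equation}\label{back}
T\mapsto\tA=(I-T)(I+T)^{-1}
\end{equation}
is a bijection of $\Ext(\ff)$ onto $\{\tA\in S_\gH(\ff):A_1\subset\tA\subset A_2^*\}$.

\section{Operator holes with arbitrary radii}

Throughout this section
\[
L=B(C_+;R_l^+,R_r^+)\cap B(C_-;R_l^-,R_r^-)\subset[\cH_1,\cH_2].
\]
If $L\ne\emptyset$, then \eqref{ball1} gives
\begin{equation}\label{xu}
|((C_+-C_-)f,g)|\le\|R_r^+f\|\,\|R_l^+g\|+\|R_r^-f\|\,\|R_l^-g\|
\end{equation}
for all $f\in\cH_1$, $g\in\cH_2$.

{\bf 3.1. Admissible forms.}
For $Z\in[\cH_1,\cH_2]$ put
\[
m_Z^\pm[f,g]=\|R_r^\pm f\|^2+\|R_l^\pm g\|^2-2\re((Z-C_\pm)f,g).
\]
By \eqref{ball2}, $Z\in L$ if and only if $m_Z^+\ge0$ and $m_Z^-\ge0$. Let $X=\cH_1\oplus\cH_2$. For $x=\{f,g\}$ and $y=\{f',g'\}$ in $X$ define
\begin{gather*}
\ell[x,y]=m_0^+[f+f',g-g']+m_0^-[f-f',g+g'],\\
\sigma_Z[x]=4\re(Zf,g),\qquad Jx=\{f,-g\}.
\end{gather*}
Thus $\ell$ is a bounded Hermitian quadratic form on $X\oplus X$. Direct substitution gives
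\begin{gather}
\ell[x,y]-\sigma_Z[x]+\sigma_Z[y]=m_Z^+[f+f',g-g']+m_Z^-[f-f',g+g'],\label{key}\\
\ell[Jy,Jx]=\ell[x,y].\label{sym}
\end{gather}

A bounded Hermitian form $\sigma$ on $X$ will be called \emph{admissible} if
\[
\sigma[x]-\sigma[y]\le\ell[x,y],\qquad x,y\in X .
\]
With every bounded Hermitian form $\sigma$ on $X$ we associate the operator $Z(\sigma)\in[\cH_1,\cH_2]$ determined by
\[
\sigma_{Z(\sigma)}[x]=\tfrac12\bigl(\sigma[x]-\sigma[Jx]\bigr).
\]
It is one half of the lower left block of the operator of $\sigma$. In particular $Z(\sigma_Z)=Z$.

\begin{lemma}\label{adm}
An operator $Z$ belongs to $L$ if and only if $\sigma_Z$ is admissible. Moreover, $Z(\sigma)\in L$ for every admissible $\sigma$.
\end{lemma}

\begin{proof}
The four vectors $f\pm f'$, $g\pm g'$ can be prescribed independently, so the first claim follows from \eqref{key}. If $\sigma$ is admissible, then by \eqref{sym} so is $x\mapsto-\sigma[Jx]$. Hence their mean $\sigma_{Z(\sigma)}$ is admissible.
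\end{proof}

A \emph{path from $x$} is a finitely supported sequence $\xi=(x_n)_{n\ge0}$ in $X$ with $x_0=x$. Put
\begin{equation}\label{v}
v[x]=\inf\Bigl\{\sum_{n\ge0}\ell[x_n,x_{n+1}]:\ (x_n)\text{ is a path from }x\Bigr\}.
\end{equation}

\begin{lemma}\label{value}
If \eqref{xu} holds, then $v$ is the largest admissible form, and
\begin{equation}\label{bellman}
v[x]=\inf_{y\in X}\bigl(\ell[x,y]+v[y]\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $|\zeta|=1$ and $x=\{f,g\}$. Then
\begin{align*}
\ell[x,\zeta x]={}&|1+\zeta|^2\bigl(\|R_r^+f\|^2+\|R_l^-g\|^2\bigr)
+|1-\zeta|^2\bigl(\|R_l^+g\|^2+\|R_r^-f\|^2\bigr)\\
&+2\re\bigl[(\zeta-\bar\zeta)((C_+-C_-)f,g)\bigr].
\end{align*}
Since $|\zeta-\bar\zeta|=|1+\zeta|\,|1-\zeta|$, condition \eqref{xu} and the inequality $a^2+b^2\ge2ab$ give $\ell[x,\zeta x]\ge0$.

Extend a path from $x$ by zero to $n<0$, and put $\hat x(\zeta)=\sum x_n\zeta^{-n}$. By Parseval's identity,
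\[
\ell[0,x]+\sum_{n\ge0}\ell[x_n,x_{n+1}]
=\int_{|\zeta|=1}\ell[\hat x(\zeta),\zeta\hat x(\zeta)]\,\frac{|d\zeta|}{2\pi}\ge0 .
\]
Consequently $-\ell[0,x]\le v[x]\le\ell[x,0]$.

The sum in \eqref{v} is a quadratic form of the path. The map $(\xi,\eta)\mapsto(\xi+\eta,\xi-\eta)$ takes pairs of paths from $x$ and $y$ bijectively onto pairs of paths from $x+y$ and $x-y$. Passing to infima, we get
\[
v[x+y]+v[x-y]=2v[x]+2v[y],\qquad v[\lambda x]=|\lambda|^2v[x].
\]
Together with the bounds above, this shows that $v$ is a bounded Hermitian form.

Splitting off the first term in \eqref{v} gives \eqref{bellman}, so $v$ is admissible. If $\sigma$ is admissible, summing $\sigma[x_n]-\sigma[x_{n+1}]\le\ell[x_n,x_{n+1}]$ along a path gives $\sigma\le v$.
\end{proof}

{\bf 3.2. A description of the hole.}
Assume \eqref{xu} and put $Z_0=Z(v)$. By Lemmas \ref{adm} and \ref{value}, $Z_0\in L$ and $\sigma_{Z_0}\le v$. The form $v-\sigma_{Z_0}$ is therefore nonnegative and block diagonal. So there are unique nonnegative operators $G_r\in[\cH_1]$, $G_l\in[\cH_2]$ such that
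\begin{equation}\label{G}
v[\{f,g\}]=2\|G_rf\|^2+2\|G_lg\|^2+4\re(Z_0f,g).
\end{equation}
Next, since $v$ is admissible, we can write
\begin{equation}\label{F}
\ell[x,y]-v[x]+v[y]=\|F(x,y)\|^2,
\end{equation}
where $F$ is a bounded operator from $X\oplus X$ onto a dense subset of a Hilbert space $\cK$. To a path $\xi=(x_n)$ we attach the polynomial
\[
u_\xi(z)=\sum_{n\ge0}z^nF(x_{n+1},x_n)\in H^2(\cK).
\]

Let $\cG=H^2(\cK)$, regarded just as a coefficient space. Denote by $\mathbf S$ the Schur class of all holomorphic contraction-valued functions $\Theta:\mathbb D\to[\cG,\cK]$. Let $M_\Theta:H^2(\cG)\to H^2(\cK)$ be multiplication by $\Theta$. For $\Theta\in\mathbf S$ put
\[
\Delta_\Theta[x]=\inf\bigl\{\|u_\xi\|^2-\|M_\Theta^*u_\xi\|^2:\ \xi\text{ is a path from }x\bigr\}.
\]
We have $0\le\Delta_\Theta[x]\le\|F(0,x)\|^2$. By the parallelogram argument of Lemma \ref{value}, $\Delta_\Theta$ is a bounded Hermitian form. Define
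\begin{equation}\label{ZTheta}
Z_\Theta=Z_0-Z(\Delta_\Theta).
\end{equation}

\begin{theorem}\label{hole}
{\rm(i)} {\rm(}Xu \cite{X}{\rm)} The hole $L$ is nonempty if and only if \eqref{xu} holds.

Suppose that \eqref{xu} holds, and let $\varkappa>0$ be an upper bound for the norms of the four radii. Then:

{\rm(ii)} $B\bigl(Z_0;G_l^2,(2\varkappa^2)^{-1}G_r^2\bigr)\subset L\subset B(Z_0;G_l,G_r)$;

{\rm(iii)} $L$ consists of one point if and only if $G_l=0$ or $G_r=0$;

{\rm(iv)} $L=\{Z_\Theta:\ \Theta\in\mathbf S\}$.
\end{theorem}

\begin{proof}
(i) We have seen that \eqref{xu} is necessary, and that it implies $Z_0\in L$.

(ii) If $Z\in L$, then $\sigma_Z\le v$. By \eqref{G} and \eqref{ball2} this means that $Z\in B(Z_0;G_l,G_r)$.

For the other inclusion write $m^\pm=m^\pm_{Z_0}$, $f_\pm=f\pm f'$ and $g_\pm=g\mp g'$. By \eqref{key} and \eqref{G}, the admissibility of $v$ reads
\[
2\re(G_r^2f_+,f_-)+2\re(G_l^2g_+,g_-)\le m^+[f_+,g_+]+m^-[f_-,g_-],
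\]
with $f_\pm,g_\pm$ arbitrary. Take $f_-=\varkappa^{-2}G_r^2f_+$ and $g_-=0$. Since $m^-[f_-,0]\le\varkappa^2\|f_-\|^2$, we obtain $\|G_r^2f_+\|^2\le\varkappa^2m^+[f_+,g_+]$. Interchanging the roles of $f$ and $g$, and of the two signs, we get
\[
\max\{\|G_r^2f\|^2,\|G_l^2g\|^2\}\le\varkappa^2m^\pm[f,g].
\]
If $W=(2\varkappa^2)^{-1}G_l^2KG_r^2$ with $\|K\|\le1$, it follows that $2|(Wf,g)|\le m^\pm[f,g]$. Hence $m^\pm_{Z_0+W}\ge0$, that is, $Z_0+W\in L$.

(iii) Each of the two balls in (ii) reduces to its centre exactly when $G_l=0$ or $G_r=0$.

(iv) By \eqref{F}, a form $v-\Delta$ is admissible if and only if
\begin{equation}\label{Delta}
\Delta[y]\le\Delta[x]+\|F(x,y)\|^2,\qquad x,y\in X.
\end{equation}
We show that the nonnegative bounded solutions of \eqref{Delta} are precisely the forms $\Delta_\Theta$. Since $v$ is the largest admissible form, (iv) will then follow from Lemma \ref{adm}. Denote by $S$ multiplication by $z$ in either Hardy space.

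Let $\Theta\in\mathbf S$, let $\xi$ be a path from $x$, and let $\eta=(y,x_0,x_1,\dots)$. Then $u_\eta=F(x,y)+Su_\xi$, whence
\[
\|u_\eta\|^2=\|F(x,y)\|^2+\|u_\xi\|^2,\qquad
\|M_\Theta^*u_\xi\|=\|S^*M_\Theta^*u_\eta\|\le\|M_\Theta^*u_\eta\|.
\]
Taking the infimum over $\xi$ shows that $\Delta_\Theta$ satisfies \eqref{Delta}.

Conversely, let $\Delta\ge0$ satisfy \eqref{Delta}. We first check that the polynomials $u_\xi$ are dense in $H^2(\cK)$. By \eqref{bellman}, $\inf_y\|F(x,y)\|=0$ for each $x$. So $F(x,0)$ lies in the closure of $F(0,X)$, and hence $F(0,X)$ is dense in $\cK$. Given a polynomial $\sum_{n\le N}z^nu_n$, set $x_n=0$ for $n>N$. Then choose $x_N,\dots,x_0$ successively so that $F(x_{n+1},0)+F(0,x_n)$ is as close to $u_n$ as we wish. This proves the density.

Summing \eqref{Delta} along a path gives $\Delta[x_0]\le\|u_\xi\|^2$. As $\xi\mapsto u_\xi$ is linear with dense range, there is an operator $\Gamma$ in $H^2(\cK)$ with
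\begin{equation}\label{Gamma}
0\le\Gamma\le I,\qquad(\Gamma u_\xi,u_\xi)=\Delta[x_0]\quad\text{for every path }\xi .
\end{equation}
The polynomial $S^*u_\xi$ corresponds to the path $(x_1,x_2,\dots)$. So \eqref{Delta} with $x=x_1$, $y=x_0$ gives $\Gamma\le S\Gamma S^*+I-SS^*$. In other words, $\Pi=I-\Gamma$ satisfies $\Pi\ge S\Pi S^*$.

Put $Y=(\Pi-S\Pi S^*)^{1/2}$. Since $S^{*n}\to0$ strongly, $\Pi=\sum_{n\ge0}S^nY^2S^{*n}$. Thus
\[
M:\ \sum z^n\gamma_n\mapsto\sum S^nY\gamma_n,\qquad\gamma_n\in\cG,
\]
defines an operator from $H^2(\cG)$ to $H^2(\cK)$ with $MM^*=\Pi\le I$ and $MS=SM$. Therefore $M=M_\Theta$ for some $\Theta\in\mathbf S$. Now \eqref{Gamma} gives $\Delta_\Theta=\Delta$.
\end{proof}

\begin{remark}\label{iter}
(i) Restricting \eqref{v} to paths that vanish from the $n$-th place on, we get the forms
\[
v_1[x]=\ell[x,0],\qquad v_{n+1}[x]=\inf_y\bigl(\ell[x,y]+v_n[y]\bigr).
\]
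They decrease to $v$. So $Z_0$, $G_l^2$ and $G_r^2$ are strong limits of the blocks of iterated Schur complements, up to the constant factors in \eqref{G}.

(ii) Suppose that the radii do not depend on the sign and that $C_\pm=C\pm R_lQR_r$, where $Q$ is a contraction from $\overline{\ran}\,R_r$ to $\overline{\ran}\,R_l$. Then
\[
Z_0=C,\qquad G_r^2=R_rD_QR_r,\qquad G_l^2=R_lD_{Q^*}R_l .
\]
Indeed, a translation and the substitution $\{f,g\}\mapsto\{R_rf,R_lg\}$ reduce the claim to the case $C=0$, $R_l=I$, $R_r=I$. In that case
\[
\ell[x,y]=2\|x\|^2+2\|y\|^2+4\re(\Omega y,x),\qquad \Omega\{f,g\}=\{-Q^*g,Qf\}.
\]
Hence $v_n[x]=2(X_nx,x)$ with $X_1=I$ and $X_{n+1}=I-\Omega(I+X_n)^{-1}\Omega^*$. Since $\Omega^*=-\Omega$, these operators are functions of $\Omega\Omega^*$, and they decrease to $(I-\Omega\Omega^*)^{1/2}=D_Q\oplus D_{Q^*}$. Thus Theorem \ref{hole}(iii) contains the uniqueness criterion of \cite[Lemma 3.3]{M}.
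\end{remark}

\section{Sectorial extensions of dual pairs}

{\bf 4.1. A solvability criterion.}
Let $\{T_1,T_2\}$ be any dual pair of contractions. For $h\in\gH_1$, $k\in\gH_2$ put
\begin{gather*}
a_1[h]=((I-T_1)h,(I+T_1)h),\qquad a_2[k]=((I-T_2)k,(I+T_2)k),\\
b(h,k)=((I-T_1)h,(I+T_2)k)=((I+T_1)h,(I-T_2)k).
\end{gather*}
By duality, both expressions for $b$ equal $(h,k)-(T_1h,T_2k)$.

Let $\ff_0\in[0,\pi/2]$ be the least angle such that $a_1$ and $a_2$ take values in $\Sigma_{\ff_0}$. For $|\psi|<\pi/2-\ff_0$ let $q(\psi)$ be the best constant in
\begin{equation}\label{qT}
|b(h,k)|^2\le q(\psi)^2\re(e^{i\psi}a_1[h])\,\re(e^{i\psi}a_2[k]),
\end{equation}
with $q(\psi)=\infty$ if no finite constant works. Define $\ff_1\in[0,\pi/2]$ by \eqref{angle}. For $\ff\ge\ff_0$ the forms
\[
p_1^\pm[h]=\re(\omega_\pm a_1[h]),\qquad p_2^\pm[k]=\re\bigl(\omega_\pm\overline{a_2[k]}\bigr)
\]
are nonnegative.

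\begin{lemma}\label{crit}
Let $0<\ff<\pi/2$. Then $\Ext(\ff)\ne\emptyset$ if and only if $\ff\ge\ff_0$ and
\begin{equation}\label{two}
\sin2\ff\cdot|b(h,k)|\le\sqrt{p_1^+[h]\,p_2^+[k]}+\sqrt{p_1^-[h]\,p_2^-[k]}
\end{equation}
for all $h\in\gH_1$, $k\in\gH_2$.
\end{lemma}

\begin{proof}
\emph{Necessity.} Let $T\in\Ext(\ff)$. Applying \eqref{Cphi} to $T$ and $T^*$ gives $\ff\ge\ff_0$. For $0<r<1$ we have $rT\in C_\gH(\ff)$. So the operator $A=(I-rT)(I+rT)^{-1}$ is bounded and $H_\pm=\re(\omega_\pm A)\ge0$. Since
\[
\omega_+H_+-\omega_-H_-=\tfrac12(\omega_+^2-\omega_-^2)A=-i\sin2\ff\cdot A,
\]
the Cauchy--Schwarz inequality gives
\[
\sin2\ff\cdot|(Af,g)|\le\sum_\pm\sqrt{(H_\pm f,f)(H_\pm g,g)} .
\]
Take $f=(I+rT)h$ and $g=(I+rT^*)k$, so that $Af=(I-rT)h$ and $A^*g=(I-rT^*)k$. Letting $r\to1$, we obtain \eqref{two}.

\emph{Sufficiency.} We first complete the data to a sectorial form. The condition
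\begin{equation}\label{complete}
|(Zh,k)+\omega_\pm^2b(h,k)|\le2\sqrt{p_1^\pm[h]\,p_2^\pm[k]},\qquad h\in\gH_1,\ k\in\gH_2,
\end{equation}
defines, for each sign, a ball of operators $Z\in[\gH_1,\gH_2]$. As $|\omega_+^2-\omega_-^2|=2\sin2\ff$, condition \eqref{xu} for these balls is exactly \eqref{two}. By Theorem \ref{hole}(i) some $Z$ satisfies \eqref{complete} with both signs.

For $w=\{h,k\}$ and $w'=\{h',k'\}$ in $E=\gH_1\oplus\gH_2$ set
\begin{align*}
\gt(w,w')={}&((I-T_1)h,(I+T_1)h')+b(h,k')\\
&+(k,Zh')+((I+T_2)k,(I-T_2)k').
\end{align*}
By \eqref{complete},
\[
\re(\omega_\pm\gt[w])=p_1^\pm[h]+p_2^\pm[k]+\re\bigl(\omega_\pm b(h,k)+\overline{\omega_\pm}\,(Zh,k)\bigr)\ge0 .
\]
Thus $\gt[w]\in\Sigma_\ff$ for all $w\in E$.

Now define $\iota:E\to\gH$ and a form $\tau$ on $E$ by
\[
\iota\{h,k\}=(I+T_1)h+(I+T_2)k,\qquad\tau(w,w')=\gt(w,w')+(\iota w,\iota w').
\]
The two expressions for $b$ give
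\[
\gt(\{h,0\},w)=((I-T_1)h,\iota w),\qquad\gt(w,\{0,k\})=(\iota w,(I-T_2)k).
\]
Hence, for all $w\in E$,
\begin{equation}\label{tau}
\tau(\{h,0\},w)=2(h,\iota w),\qquad\tau(w,\{0,k\})=2(\iota w,k).
\end{equation}

Let $\mathcal V$ be the Hilbert space obtained from $E$ with the seminorm $(\re\tau[w])^{1/2}$ by factoring out the null vectors and completing. The map $\iota$ is contractive for this seminorm. The forms $\gt$ and $\tau$ are bounded for it, because they are sectorial with half-angle $\ff<\pi/2$. So all three extend to $\mathcal V$, where $\tau$ is coercive and \eqref{tau} remains true.

By the Lax--Milgram lemma, for each $e\in\gH$ there is a unique $w_e\in\mathcal V$ such that
\[
\tau(w_e,w)=2(e,\iota w),\qquad w\in\mathcal V .
\]
Put $Te=\iota w_e-e$. Then $T\in[\gH]$ and
\[
((I-T)e,(I+T)e)=2(e,\iota w_e)-\|\iota w_e\|^2=\gt[w_e]\in\Sigma_\ff .
\]
By \eqref{Cphi}, $T\in C_\gH(\ff)$.

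For $h\in\gH_1$ the first identity in \eqref{tau} shows that $w_h$ is the class of $\{h,0\}$. Therefore $Th=T_1h$. For $k\in\gH_2$ the second identity gives
\[
2(\iota w_e,k)=\tau(w_e,\{0,k\})=2(e,(I+T_2)k),
\]
that is, $(Te,k)=(e,T_2k)$. Hence $T\in\Ext(\ff)$.
\end{proof}

\begin{lemma}\label{pencil}
Let $0<\ff<\pi/2$ and $\ff\ge\ff_0$. Then \eqref{two} holds for all $h,k$ if and only if $\ff\ge\ff_1$.
\end{lemma}

\begin{proof}
Put $\theta=\pi/2-\ff$, so that $\omega_\pm=e^{\mp i\theta}$. For $|\psi|<\theta$ let $\lambda=\sin(\theta+\psi)$ and $\mu=\sin(\theta-\psi)$. Then
\[
\sin2\ff\cdot e^{i\psi}=\mu\omega_++\lambda\omega_-,\qquad\lambda\mu=\cos^2\ff-\sin^2\psi>0 .
\]
Omitting the arguments $h,k$ and writing $t=\lambda/\mu$, we get
\begin{align*}
\sin^22\ff\cdot\re(e^{i\psi}a_1)\re(e^{i\psi}a_2)
&=(\mu p_1^++\lambda p_1^-)(\lambda p_2^++\mu p_2^-)\\
&=\lambda\mu\,(p_1^++tp_1^-)(p_2^++t^{-1}p_2^-).
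\end{align*}
As $\psi$ runs through $(-\theta,\theta)$, the number $t$ runs through $(0,\infty)$. Moreover,
\[
\inf_{t>0}(p_1^++tp_1^-)(p_2^++t^{-1}p_2^-)=\Bigl(\sqrt{p_1^+p_2^+}+\sqrt{p_1^-p_2^-}\Bigr)^2 .
\]
So \eqref{two} is equivalent to
\[
(\cos^2\ff-\sin^2\psi)\,|b|^2\le\re(e^{i\psi}a_1)\re(e^{i\psi}a_2),\qquad|\psi|<\theta .
\]
This holds for all $h,k$ exactly when $\cos^2\ff\le\sin^2\psi+q(\psi)^{-2}$ for all $|\psi|<\theta$. For $\theta\le|\psi|<\pi/2-\ff_0$ the last inequality is automatic. Comparison with \eqref{angle} completes the proof.
\end{proof}

{\bf 4.2. A description of the set $\Ext(\ff)$.}
Let $\ff\in[\ff_0,\pi/2]$, $\ff>0$. By \eqref{defect}, for each sign the operators
\[
T_1^\pm=sT_1\pm icI|_{\gH_1},\qquad T_2^\pm=sT_2\mp icI|_{\gH_2}
\]
form a dual pair of contractions. Let $T_{11}^\pm,V_\pm,U_\pm$ be the operators attached to this pair in Theorem \ref{parrott}. Consider the hole $L(\ff)\subset[\gN_1,\gN_2]$ with the data
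\begin{equation}\label{data}
C_\pm=-V_\pm(T_{11}^\pm)^*U_\pm\mp icP_{\gN_2}|_{\gN_1},\qquad
R_l^\pm=D_{V_\pm^*},\qquad R_r^\pm=D_{U_\pm}.
\end{equation}
When $L(\ff)$ is nonempty, let $Z_0,G_l,G_r,Z_\Theta$ be defined for it by \eqref{v}--\eqref{ZTheta}.

\begin{theorem}\label{main}
Let $\{T_1,T_2\}$ be an arbitrary dual pair of contractions, and let $\ff_1$ be defined by \eqref{qT} and \eqref{angle}.

{\rm(i)} For $\ff\in[0,\pi/2]$ the set $\Ext(\ff)$ is nonempty if and only if $\ff\ge\ff_1$.

Suppose now that $\ff\in[\ff_1,\pi/2]$ and $\ff>0$. Then $L(\ff)\ne\emptyset$, and the following statements hold.

{\rm(ii)} An extension $T$ of the pair belongs to $\Ext(\ff)$ if and only if
\[
T_{22}\sin\ff=Z_\Theta\quad\text{for some }\Theta\in\mathbf S .
\]

{\rm(iii)} The extension with $T_{22}\sin\ff=Z_0$ belongs to $\Ext(\ff)$. More generally, for any extension $T$,
\begin{align*}
T_{22}\sin\ff\in B(Z_0;G_l^2,\tfrac12G_r^2)&\ \Longrightarrow\ T\in\Ext(\ff)\\
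&\ \Longrightarrow\ T_{22}\sin\ff\in B(Z_0;G_l,G_r).
\end{align*}

{\rm(iv)} The set $\Ext(\ff)$ consists of one element if and only if $G_l=0$ or $G_r=0$.
\end{theorem}

\begin{proof}
(i) For $\ff=\pi/2$ this is Theorem \ref{parrott}. For $0<\ff<\pi/2$ it follows from Lemmas \ref{crit} and \ref{pencil}, since $\ff_1\ge\ff_0$. Finally, $\Ext(0)$ is the intersection of the nested weakly compact sets $\Ext(\ff)$, $\ff>0$. It is therefore nonempty exactly when all of them are, that is, when $\ff_1=0$.

(ii)--(iv) If $T$ extends $\{T_1,T_2\}$, then $T^\pm=sT\pm icI$ extends $\{T_1^\pm,T_2^\pm\}$, and its free block is $sT_{22}\pm icP_{\gN_2}|_{\gN_1}$. Applying Theorem \ref{parrott} for each sign, we obtain
\begin{equation}\label{reduce}
T\in\Ext(\ff)\iff sT_{22}\in L(\ff).
\end{equation}
By (i) the hole is nonempty. It remains to apply Theorem \ref{hole} with $\varkappa=1$.
\end{proof}

\begin{remark}
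(i) Let $\gH_1=\gH_2$ and $T_{11}=T_{11}^*$, which is the situation of \cite[Theorem 3.4]{M}. Then $V_\pm=V$, $U_\pm=U$, and \eqref{data} gives
\[
C_\pm=-sVT_{11}U\mp ic(I-VU).
\]
Condition \eqref{xu} becomes $c\,\|Q_0\|\le1$ with $Q_0=D_{V^*}^{-1}(I-VU)D_U^{-1}$. So \eqref{reduce} and Remark \ref{iter}(ii) give back that theorem. The reduction \eqref{reduce} itself follows \cite[Section 3.6]{M}.

(ii) Parts (ii)--(iv) leave out only $\ff=0$, which is the classical case. If $\Ext(0)\ne\emptyset$, it is the set of selfadjoint contractive extensions of the symmetric contraction $h+k\mapsto T_1h+T_2k$, described by Krein \cite{K}.

(iii) Condition \eqref{two} involves one vector from each domain. Hence a dual pair has a $C_\gH(\ff)$-extension as soon as all its restrictions to domains of dimension at most one do.
\end{remark}

{\bf 4.3. Dual pairs of sectorial operators.}

\begin{corollary}
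Let $\{A_1,A_2\}$ be a dual pair of closed densely defined sectorial operators, so that $\ff_0<\pi/2$. Define $q(\psi)$ and $\ff_1$ by \eqref{qA} and \eqref{angle}.

{\rm(i)} An operator $\tA\in S_\gH(\ff)$ with $A_1\subset\tA\subset A_2^*$ exists if and only if $\ff\ge\ff_1$. For $\ff>0$ all such operators are given by \eqref{back} and Theorem \ref{main}{\rm(ii)}. There is only one if and only if $G_l=0$ or $G_r=0$.

{\rm(ii)} Such an operator exists for some $\ff<\pi/2$ if and only if there is a constant $M$ with
\[
|(A_1f,g)|^2\le M\re(A_1f,f)\re(A_2g,g),\qquad f\in\dom A_1,\ g\in\dom A_2 .
\]

{\rm(iii)} If $A_1\ge0$ and $A_2\ge0$, then $\cos\ff_1=\min\{1,q(0)^{-1}\}$, whether or not $\ran(I+A_1)=\ran(I+A_2)$.
\end{corollary}

\begin{proof}
(i) Define $T_j$ by \eqref{cayley} and put $h=\frac12(I+A_1)f$, $k=\frac12(I+A_2)g$. Then
\[
a_1[h]=(A_1f,f),\qquad a_2[k]=(A_2g,g),\qquad b(h,k)=(A_1f,g).
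\]
So \eqref{qT} coincides with \eqref{qA}, and Theorem \ref{main} applies.

(ii) If $q(0)=\infty$, then $\ff_1=\pi/2$ by \eqref{angle}. Conversely, suppose that the inequality holds with some $M>0$. Put $\chi(\psi)=\cos\psi-\tan\ff_0\,|\sin\psi|$. For $|\psi|<\pi/2-\ff_0$ we have $\chi(\psi)>0$ and $\re(e^{i\psi}a_j)\ge\chi(\psi)\re a_j$. Hence
\[
\sin^2\psi+q(\psi)^{-2}\ge\sin^2\psi+M^{-1}\chi(\psi)^2 .
\]
The right-hand side is continuous and positive on $[-\pi/2,\pi/2]$. Thus $\cos\ff_1>0$.

(iii) Here $\ff_0=0$ and $q(\psi)=q(0)/\cos\psi$. Substitute this in \eqref{angle}.
\end{proof}

\begin{example}\label{ex}
Let $\gH=\mathbb C^2$, $0<\gamma<\pi/2$ and $\varepsilon=\pm1$. Define $A_j$ on $\mathbb Ce_j$ by
\[
A_1e_1=e^{i\gamma}e_1+e_2,\qquad A_2e_2=e_1+e^{i\varepsilon\gamma}e_2 ,
\]
and let $T_j$ be given by \eqref{cayley}. Then $q(\psi)^{-2}=\cos(\psi+\gamma)\cos(\psi+\varepsilon\gamma)$. For both values of $\varepsilon$ we have $\ff_0=\gamma$ and $q(0)=1/\cos\gamma$.

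If $\varepsilon=-1$, then $\sin^2\psi+q(\psi)^{-2}=\cos^2\gamma$ for every $\psi$, so $\ff_1=\gamma$. If $\varepsilon=1$, then
\[
\sin^2\psi+q(\psi)^{-2}=1-\sin\gamma\,\sin(2\psi+\gamma).
\]
The minimum is attained at $\psi=\pi/4-\gamma/2$, and $\ff_1=\arcsin\sqrt{\sin\gamma}>\gamma$.
\end{example}

{\bf 4.4. Extreme points of the set $\Ext(\ff)$.}
Sufficient conditions for an extension to be an extreme point are given in \cite[Section 3.3]{M}. The perturbation used to prove Theorem \ref{hole}(ii) leads to a complete answer. The analogous question for intersections of operator intervals was studied by Ando \cite{An}. Extremal $C_\gH(\ff)$-extensions of a single operator were studied by Arlinski\u{\i} \cite{Ar}, and we claim no priority for the case $\gH_2=\{0\}$.

\begin{proposition}
Let $\ff\in(0,\pi/2]$, $T\in\Ext(\ff)$ and $T^\pm=sT\pm icI$. Then $T$ is an extreme point of $\Ext(\ff)$ if and only if at least one of the linear manifolds
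\[
\gN_1\cap\ran D_{T^+}\cap\ran D_{T^-},\qquad
\gN_2\cap\ran D_{(T^+)^*}\cap\ran D_{(T^-)^*}
\]
is trivial.
\end{proposition}

\begin{proof}
Suppose that $T+W$ and $T-W$ belong to $\Ext(\ff)$ and $W\ne0$. Then $\ran W^*\subset\gN_1$ and $\ran W\subset\gN_2$. The parallelogram law gives
\[
s^2W^*W\le D_{T^\pm}^2,\qquad s^2WW^*\le D_{(T^\pm)^*}^2 .
\]
By Douglas' range inclusion lemma, the first manifold contains $\ran W^*$ and the second contains $\ran W$. So neither is trivial.

Conversely, let $e_1$ and $e_2$ be nonzero vectors of the first and the second manifold. There is a constant $M$ such that, for both signs and all $h,k\in\gH$,
\[
|(h,e_1)|\le M\|D_{T^\pm}h\|,\qquad|(k,e_2)|\le M\|D_{(T^\pm)^*}k\|.
\]
For any contraction $K$,
\begin{align*}
\|h\|^2+\|k\|^2-2\re(Kh,k)&=\|D_Kh\|^2+\|Kh-k\|^2\\
&=\|D_{K^*}k\|^2+\|K^*k-h\|^2,
\end{align*}
so the left-hand side is at least $\|D_Kh\|\,\|D_{K^*}k\|$. Put $W=(2M^2)^{-1}(\cdot,e_1)e_2$. By \eqref{ball2}, the operators $T^\pm+sW$ and $T^\pm-sW$ are contractions. Also $W\gH_1=\{0\}$ and $W^*\gH_2=\{0\}$. Hence $T+W$ and $T-W$ belong to $\Ext(\ff)$, and $T$ is not extreme.
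\end{proof}

\end{document}
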